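\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.2in,letterpaper]{geometry}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{OBS}[THM]{Observation}
\newtheorem{CLAIM}{Claim}
\newenvironment{proofofclaim}{\par\noindent{\it Proof of Claim.}}{\hfill$\blacklozenge$\par\medskip}

\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\WFD}{\textsc{Weighted} $\F$-\textsc{Deletion}}
\newcommand{\FVS}{\textsc{Feedback Vertex Set}}
\newcommand{\FVSP}{\textsc{Feedback Vertex Set with Precedence Constraints}}

\title{Constant-factor approximation for chordal and\\ distance-hereditary vertex deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

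\begin{document}
\maketitle

\begin{abstract}
We give deterministic polynomial-time constant-factor approximation algorithms for deleting a minimum-weight set of vertices so that a graph becomes chordal, or becomes distance-hereditary. The ratios are $160$ and $38$, where the best previous ratios in terms of the number of vertices were $O(\log^2 n)$ and $O(\log^3 n)$. This settles both questions that motivated the $68$-approximation of Ahn, Kim, and Lee for ptolemaic graphs, the intersection of the two classes. For ptolemaic graphs we lower the ratio to $5$.

All three algorithms use the local ratio method. The main structural step shows that an induced path along which the graph does not branch contains a bounded number of vertices of any minimal solution, however long the path is.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\F$ be a class of graphs closed under taking induced subgraphs. We study the approximability of the following problem.

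\vskip 0.2cm
\noindent
\fbox{\parbox{0.97\textwidth}{
\WFD\\
\textbf{Input :} A graph $G$ and a non-negative rational weight $w(v)$ for each vertex $v$.\\
\textbf{Question :} Among all $S\subseteq V(G)$ with $G\setminus S\in\F$, find one minimizing $w(S)$.
}}
\vskip 0.2cm

A constant ratio is easy to achieve when $\F$ has finitely many minimal forbidden induced subgraphs~\cite{LY93}. Much less is known when it has infinitely many. Constant ratios have been obtained for forests~\cite{BBF99,BG96}, for cactus forests~\cite{FJP10}, for interval graphs in the unweighted case~\cite{Cao16}, and, with randomization, for graphs of bounded treewidth~\cite{Wlo24}. For perfect graphs and weakly chordal graphs, a constant ratio is unlikely to be possible~\cite{HHJKV13}.

Chordal graphs and distance-hereditary graphs lie between these positive and negative results. Approximation algorithms for chordal vertex deletion were first developed as subroutines for kernelization~\cite{JP18,ALMSZ18}. Their ratios depend on the optimum, as does the ratio $O(\mathsf{opt}\log\mathsf{opt})$ of Kim and Kwon~\cite{KK20}. Agrawal, Lokshtanov, Misra, Saurabh, and Zehavi~\cite{ALMSZ20} obtained the ratio $O(\log^2 n)$ for chordal graphs and $O(\log^3 n)$ for distance-hereditary graphs, and left the existence of constant ratios open.

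Ahn, Kim, and Lee~\cite{AKL22} made progress on this question with a $68$-approximation for \emph{ptolemaic} graphs, which are the graphs belonging to both classes. Their algorithm is used, with the same ratio, in the recent kernel of Tsur~\cite{Tsur26}. We are not aware of an improvement of any of these three ratios.

We answer the question for both classes.

\begin{THM}\label{thm:chordal}
\textsc{Weighted Chordal Deletion} has a deterministic polynomial-time $160$-approximation algorithm.
\end{THM}

\begin{THM}\label{thm:dh}
\textsc{Weighted Distance-Hereditary Deletion} has a deterministic polynomial-time $38$-approximation algorithm.
\end{THM}

Both theorems extend to subclasses defined by finitely many further obstructions.

\begin{COR}\label{cor:finite}
Let $\HH$ be a finite family of graphs with at most $h$ vertices each. \WFD\ can be approximated in polynomial time within $\max\{h,160\}$ if $\F$ is the class of $\HH$-free chordal graphs, and within $\max\{h,38\}$ if $\F$ is the class of $\HH$-free distance-hereditary graphs.
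\end{COR}

The main theorem of~\cite{AKL22} is the case of $C_4$-free distance-hereditary graphs. A separate short argument gives a much better ratio for that case.

\begin{THM}\label{thm:pto}
\textsc{Weighted Ptolemaic Deletion} has a deterministic polynomial-time $5$-approximation algorithm.
\end{THM}

\subsection{Techniques}

We use the local ratio method of Bar-Yehuda and Even~\cite{BE85}, in the form developed for \FVS\ by Bafna, Berman, and Fujito~\cite{BBF99} and by Becker and Geiger~\cite{BG96}. It reduces the task to finding one non-zero weight function for which every inclusion-minimal solution is nearly optimal.

For \FVS, such a function comes from two facts. A minimal solution takes at most one vertex from a path of vertices of degree two, and a forest has more leaves than branching vertices. The same dichotomy was used for other sparse classes in~\cite{FJP10,KLT21}. Our contribution is to find substitutes for degree two and for branching in graphs with large cliques.

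\subsubsection{Light paths and forks}

Call a vertex set \emph{light} if every minimal solution contains a bounded number of its vertices. For chordal graphs, branching is represented by a \emph{fork}. This is a connected set with three pairwise non-adjacent neighbors, each of which leads further away. We identify a class of fork-free induced paths that are light (Lemma~\ref{lem:plain}). If a minimal solution contained two non-adjacent vertices deep inside such a path, the hole that makes one of them necessary would provide a detour around the other.

The main difficulty is that the neighborhood of a fork-free path may contain holes, whose neighborhoods contain further holes, and so on. We descend through this nesting until we find a light fork or a light hole (Lemma~\ref{lem:descent}). The depth of the descent does not affect the ratio.

Unless a light hole appears, we obtain mutually non-adjacent light forks, each joined by three light paths to other members of the family. Counting leaves in a tree representation of the remaining chordal graph shows that every solution meets at least half of these configurations. The sum of their indicator functions is the weight function we need. Distance-hereditary graphs are handled by the same plan, with a notion of branching defined by distances.

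\subsubsection{Feedback Vertex Set with Precedence Constraints}

Ahn, Kim, and Lee reduce ptolemaic deletion to a variant of \FVS\ on acyclic digraphs, which they approximate within $63$ by rounding a linear program. We keep their reduction and replace the rounding by a local ratio algorithm based on in-degrees. Its ratio is $5$, and it works on every acyclic digraph. Their reduction is used only for Theorem~\ref{thm:pto}.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Graph terminology.}
Graphs are finite and simple. For $W\subseteq V(G)$, we write $N(W)$ for the set of vertices outside $W$ with a neighbor in $W$, and $N[W]:=W\cup N(W)$. Paths, cycles and components are identified with their vertex sets when convenient. A non-empty set $W$ is \emph{connected} if $G[W]$ is connected. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. A vertex is \emph{simplicial} if its neighbors form a clique. We write $u\sim v$ for adjacency, $d(u,v)$ for the distance in $G$, and $\one_Z$ for the indicator function of $Z$.

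\medskip
\noindent{\bf Graph classes.}
A \emph{hole} is an induced cycle of length at least four, and a graph is \emph{chordal} if it has no hole. A graph is \emph{distance-hereditary} if each of its induced paths is a shortest path. We use the following characterizations.

\begin{THM}[Gavril~\cite{Gav74}]\label{thm:gavril}
A graph $H$ is chordal if and only if there are a tree $T$ and non-empty subtrees $T_v$, $v\in V(H)$, such that distinct vertices $u,v$ are adjacent exactly when $T_u$ and $T_v$ share a node.
\end{THM}

\begin{THM}[Bandelt and Mulder~\cite{BM86}]\label{thm:bm}
A graph is distance-hereditary if and only if it has no hole of length at least five and no induced {\sf house}, {\sf gem}, or {\sf domino}.
\end{THM}

The {\sf house} and the {\sf gem} have five vertices, and the {\sf domino} has six. The ptolemaic graphs are exactly the {\sf gem}-free chordal graphs~\cite{How81}.

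A shortest hole can be found in polynomial time: for each induced path $abc$, compute a shortest path from $a$ to $c$ whose internal vertices avoid $N[b]$. Using induced paths $abcd$ in the same way, one finds a shortest hole of length at least five, or such a hole through a prescribed vertex.

\medskip
\noindent{\bf Local ratio.}
Fix $\F$ and $G$. An \emph{obstruction} is a minimal induced subgraph of $G$ that is not in $\F$. A \emph{solution} is a set $S$ with $G\setminus S\in\F$, and it is \emph{minimal} if no proper subset is a solution. Equivalently, a solution $S$ is minimal if each $s\in S$ has a \emph{private} obstruction, that is, one which meets $S$ exactly in $s$.

A set $Z$ is \emph{$k$-light} if $|S\cap Z|\le k$ for every minimal solution $S$. Every set $Z$ is $|Z|$-light, and the union of a $k$-light set and a $k'$-light set is $(k+k')$-light.

A non-zero function $\mu:V(G)\to\{0,1,\ldots,|V(G)|\}$ is \emph{$\rho$-good} if $\mu(S)\le\rho\,\mu(S^*)$ for every minimal solution $S$ and every solution $S^*$. The following functions are good by definition.
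\begin{enumerate}[(G1)]
\item If $v$ lies in no obstruction, then $\one_{\{v\}}$ is $1$-good.
\item If $Z$ is $k$-light and contains an obstruction, then $\one_Z$ is $k$-good.
\item If $Z_1,\ldots,Z_m$ are non-empty $k$-light sets, $1\le m\le|V(G)|$, and every solution meets at least $m/2$ of them, then $\sum_i\one_{Z_i}$ is $2k$-good.
\end{enumerate}

The next two lemmas are standard~\cite{BE85,BBF99}.

\begin{LEM}\label{lem:lr}
Suppose that $\F$ can be recognized in polynomial time, and that a $\rho$-good function can be computed in polynomial time for every $G\notin\F$. Then \WFD\ has a polynomial-time $\rho$-approximation algorithm.
\end{LEM}
\begin{proof}
We recursively compute a minimal solution of weight at most $\rho$ times the optimum. If $G\in\F$, return $\emptyset$. Otherwise compute a $\rho$-good $\mu$, and let $\lambda$ be the largest number for which $w':=w-\lambda\mu$ is non-negative. Choose $v$ with $w'(v)=0$, and let $S'$ be the output for $(G\setminus v,w')$. Return $S:=S'$ if $G\setminus S'\in\F$, and $S:=S'\cup\{v\}$ otherwise.

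The vertices of $S'$ keep their private obstructions, and $v$ is added only if it is needed. Hence $S$ is minimal. If $S^*$ is optimal for $(G,w)$, then $S^*\setminus\{v\}$ is a solution for $G\setminus v$, so
\[
w(S)=w'(S')+\lambda\mu(S)\le\rho\,w'(S^*)+\lambda\rho\,\mu(S^*)=\rho\,w(S^*).\qedhere
\]
\end{proof}

\begin{LEM}\label{lem:small}
Let $\HH$ be a finite family of graphs outside $\F$, with at most $h$ vertices each. A polynomial-time $\rho$-approximation for \WFD\ on $\HH$-free inputs gives a polynomial-time $\max\{h,\rho\}$-approximation on all inputs.
\end{LEM}
\begin{proof}
While some set $Z$ induces a member of $\HH$, subtract the minimum weight in $Z$ from each of its vertices, and move a vertex of weight zero from the graph to the solution. Then run the given algorithm with the residual weights $w'$. For the output $S$ and any solution $S^*$, we have $w'(S)\le\rho\,w'(S^*)$. Also $|S\cap Z|\le h\le h|S^*\cap Z|$ for each set $Z$ used. Since $w-w'$ is a non-negative combination of the functions $\one_Z$, the lemma follows.
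\end{proof}

Corollary~\ref{cor:finite} follows from Lemma~\ref{lem:small} and Theorems~\ref{thm:chordal} and~\ref{thm:dh}. To verify (G3), we will use the following count.

\begin{LEM}\label{lem:count}
Let $H$ be a graph and let $\emptyset\neq M'\subseteq M\subseteq V(H)$. Suppose that each $v\in M'$ has neighbors in three different components of $H\setminus v$ that meet $M$. Then $|M|\ge 2|M'|+2$.
\end{LEM}
\begin{proof}
Take a spanning tree of each component of $H$, and repeatedly delete vertices outside $M$ of degree at most one. The tree paths between vertices of $M$ survive, so each vertex of $M'$ has degree at least three in the resulting forest. This forest therefore has at least $|M'|+2$ leaves, and all of them lie in $M\setminus M'$.
\end{proof}

\section{Deletion to chordal graphs}\label{sec:chordal}

In this section, $\F$ is the class of chordal graphs and the obstructions are the holes.

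\subsection{Forks and plain paths}

\begin{OBS}\label{obs:hole}
Let $z,z'$ be non-adjacent neighbors of a vertex $s$. If they are joined by a walk whose vertices other than $z,z'$ lie outside $N[s]$, then $s$ and the walk contain a hole. In particular, if $\Gamma$ is chordal and $A$ is a component of $\Gamma\setminus N_\Gamma[s]$, then $N_\Gamma(A)$ is a clique.
\end{OBS}

Indeed, a shortest path from $z$ to $z'$ on the vertices of the walk forms a hole with $s$.

An \emph{exit} of a connected set $W$ is a vertex of $N(W)$ with a neighbor outside $N[W]$. We call $W$ a \emph{fork} if it has three pairwise non-adjacent exits.

An induced path $P=p_1\cdots p_t$ is \emph{tame} if every vertex adjacent to both $p_i$ and $p_j$, where $j\ge i+3$, is adjacent to all of $p_1,\ldots,p_j$. Subpaths of a tame path, with the inherited direction, are tame. We say that $P$ is \emph{plain} if
\begin{itemize}
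\item $P$ is tame,
\item no subpath of $P$, including $P$ itself, is a fork, and
\item $G[N[P]]$ is chordal.
\end{itemize}
All these properties can be tested in polynomial time.

\begin{LEM}\label{lem:plain}
Every plain path is $10$-light.
\end{LEM}
\begin{proof}
Let $P=p_1\cdots p_t$ be plain, let $\Gamma:=G[N[P]]$, and let $S$ be a minimal solution. It suffices to show that $S$ contains no two non-adjacent vertices among $p_4,\ldots,p_{t-5}$. Suppose to the contrary that $p_i,p_j\in S$, where $4\le i$ and $i+2\le j\le t-5$.

We first classify the exits of $P$. Let $y$ be an exit, and let $p_a$ and $p_b$ be its first and last neighbors on $P$. Call $y$ a \emph{left} exit if $a\le2$, and a \emph{right} exit otherwise. If $y$ is a right exit, then $b\ge t-1$, since otherwise $p_a\cdots p_b$ is a fork with exits $p_{a-1}$, $p_{b+1}$ and $y$. Also $b-a\le 2$, since $P$ is tame. Thus
\begin{equation}\label{eq:right}
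\text{a right exit has a neighbor in $\{p_{t-1},p_t\}$ and none in $\{p_1,\ldots,p_{t-4}\}$.}
\end{equation}

For $h\in\{i,j\}$, let $C_h$ be a private hole of $p_h$. As $\Gamma$ is chordal, $C_h$ is not contained in $N[P]$. Let $J_h$ be the maximal subpath of $C_h$ inside $N[P]$ that contains $p_h$. It is an induced path with $p_h$ as an internal vertex, so its ends are distinct and non-adjacent. Both ends are exits of $P$.

Let $A_h$ be the component of $\Gamma\setminus N[p_h]$ containing $p_1,\ldots,p_{h-2}$, and let $B_h$ be the component containing $p_{h+2},\ldots,p_t$. By Observation~\ref{obs:hole}, $N_\Gamma(A_h)$ and $N_\Gamma(B_h)$ are cliques.

\begin{CLAIM}\label{claim:sides}
The path $J_h\setminus p_h$ splits into a path $L_h$ ending in a left exit $\ell_h$ and a path $R_h$ ending in a right exit $r_h$. The neighbor $z_h$ of $p_h$ on $L_h$ belongs to $N_\Gamma(A_h)$, and $L_h$ is anticomplete to $B_h$.
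\end{CLAIM}
\begin{proofofclaim}
Let $Q$ be one of the two components of $J_h\setminus p_h$. It runs from a neighbor $z$ of $p_h$ to an exit $e$, where possibly $z=e$. The set $Q\setminus z$ avoids $N[p_h]$. If $e$ is a left exit, it has a neighbor in $A_h$, and hence $Q\setminus z\subseteq A_h$ and $z\in N_\Gamma(A_h)$. If $e$ is a right exit, the same holds with $B_h$ by~\eqref{eq:right}.

The two neighbors of $p_h$ on $J_h$ are non-adjacent, so neither of the cliques $N_\Gamma(A_h)$ and $N_\Gamma(B_h)$ contains both. Therefore one end of $J_h$ is a left exit and the other is a right exit. Moreover $z_h\in N_\Gamma(A_h)\setminus N_\Gamma(B_h)$. In particular $A_h\ne B_h$, and $L_h\subseteq A_h\cup\{z_h\}$ is anticomplete to $B_h$.
\end{proofofclaim}

We now use $L_j$ as a detour around $p_i$. Three facts are needed.
\begin{enumerate}[(a)]
\item By~\eqref{eq:right}, $r_i$ is not adjacent to $p_j$ and has a neighbor in $B_j$. Hence $r_i\in B_j$, and $r_i$ is anticomplete to $L_j$ by Claim~\ref{claim:sides}.
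\item The vertices $\ell_i$ and $\ell_j$ are equal or adjacent. Otherwise $\ell_i,\ell_j,r_i$ are pairwise non-adjacent exits by (a), and $P$ is a fork.
\item The path formed by $p_i$ and $R_i$ starts in $A_j$ and ends in $B_j$. It therefore contains a vertex $c\in N_\Gamma(A_j)$, and $c\in R_i\setminus r_i$. Since $N_\Gamma(A_j)$ is a clique, $c$ and $z_j$ are equal or adjacent.
\end{enumerate}

Let $q\in R_i$ and $o\notin N[P]$ be the two neighbors of $r_i$ on $C_i$. Walk from $q$ along $R_i$ to $c$, then to $z_j$, along $L_j$ to $\ell_j$, then to $\ell_i$, and finally along the part of $C_i$ outside $J_i$ to $o$. This walk lies in $(C_i\setminus p_i)\cup(C_j\setminus p_j)$, so it avoids $S$. Its vertices other than $q$ and $o$ lie outside $N[r_i]$, by (a) and because $C_i$ is induced. Since $r_i\notin S$, Observation~\ref{obs:hole} gives a hole in $G\setminus S$, a contradiction.
\end{proof}

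\subsection{Finding light forks}

Throughout this subsection, $G$ has no hole of length four or five.

\begin{LEM}\label{lem:descent}
Given a tame path $P$ that is not plain, one can find in polynomial time either a $44$-light hole or an $11$-light fork $X'$ with $N[X']\subseteq N[P]$.
\end{LEM}
\begin{proof}
Let $Q$ be a shortest subpath of $P$ that is not plain. All its proper subpaths are plain, so $Q$ is $11$-light by Lemma~\ref{lem:plain}. If $Q$ is a fork, return it.

Otherwise no subpath of $Q$ is a fork, so $G[N[Q]]$ is not chordal. Let $C$ be a shortest hole of $G[N[Q]]$. It has at least six vertices. No three exits of $Q$ are pairwise non-adjacent, so the exits on $C$ form at most two subpaths of $C$, with at most four vertices in total. Split $C$ into two disjoint subpaths with at least three vertices each, and delete the exits of $Q$ from them. At most four paths remain. Let $L$ be any of them.

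We claim that $N[L]\subsetneq N[Q]$. The inclusion holds because $L$ lies in $N[Q]$ and contains no exit of $Q$. It is strict because $L$ misses three consecutive vertices of $C$, and the middle one is not in $N[L]$.

We also claim that $L$ is tame. Let $z$ be adjacent to two vertices at distance at least three along $L$. Then $z\in N[Q]\setminus C$, and both arcs of $C$ between these two vertices have length at most $|C|-3$. If $z$ had a non-neighbor on $C$, then one of these arcs would contain a subpath of length at least two that meets $N(z)$ exactly in its ends. Together with $z$, this subpath would be a hole of $G[N[Q]]$ shorter than $C$. Hence $z$ is adjacent to all of $C$, which proves the claim.

If all the paths $L$ are plain, then $C$ is $(4+4\cdot10)$-light, and we return it. Otherwise we repeat the argument with one of them that is not plain in place of $P$. The set $N[P]$ shrinks in each round, so there are at most $|V(G)|$ rounds.
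\end{proof}

The next lemma applies this to shortest paths leading away from a light set.

\begin{LEM}\label{lem:probe}
Let $X$ be an $11$-light connected set and let $y\in N(X)$. Let $P=p_1\cdots p_t$ be a shortest path between its ends in $G\setminus N[X]$, and suppose that $p_1$ is the only neighbor of $y$ on $P$. If $P$ is not plain, then one can find in polynomial time either a $44$-light set containing a hole, or an $11$-light fork $X'$ with $N[X']\subseteq N[P]$.
\end{LEM}
\begin{proof}
Let $P'=p_1\cdots p_{j-1}$ be the longest tame initial subpath of $P$. If $P'$ is not plain, apply Lemma~\ref{lem:descent} to it. So assume that $P'$ is plain, and hence $j\le t$.

By the choice of $P'$, some vertex $z$ is adjacent to $p_j$ and to some $p_i$ with $i\le j-3$, but not to all of $p_1,\ldots,p_j$. Since $P$ is a shortest path in $G\setminus N[X]$, we have $z\in N(X)$. The set $Z:=X\cup P'\cup\{y,p_j,z\}$ is $24$-light. We show that it contains a hole.

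This is clear if the neighbors of $z$ among $p_1,\ldots,p_j$ are not consecutive. Otherwise they are $p_g,\ldots,p_j$ for some $g\ge2$. The neighbors $p_2$ and $y$ of $p_1$ are non-adjacent. They are joined by a walk that follows $p_2\cdots p_g z$ and then passes through $X$ to $y$. The other vertices of this walk lie outside $N[p_1]$, so Observation~\ref{obs:hole} applies.
\end{proof}

\subsection{Constructing a good function}

By Lemma~\ref{lem:lr}, the following proposition proves Theorem~\ref{thm:chordal}.

\begin{PROP}\label{prop:chordal}
Given a graph $G$ that is not chordal, a $160$-good function can be computed in polynomial time.
\end{PROP}
\begin{proof}
By (G1) and (G2), we may assume that $G$ has no simplicial vertex and no hole of length four or five. Choose a vertex $v_0$ and a component $U_0$ of $G\setminus N[v_0]$ so that $|U_0|$ is as small as possible. Such a pair exists because $G$ is not complete.

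\begin{CLAIM}\label{claim:noclique}
If $U\subseteq U_0$ is connected, then $N(U)$ contains two non-adjacent vertices.
\end{CLAIM}
\begin{proofofclaim}
Suppose that $N(U)$ is a clique, possibly empty. The set $N[U]$ is not a clique, since $G$ has no simplicial vertex. If some $v\in N(U)$ has a non-neighbor $u\in U$, choose such $v$ and $u$. Otherwise choose distinct non-adjacent $v,u\in U$. In both cases $N(U)\subseteq N[v]$, and $N[v]$ meets $U$. So the component of $G\setminus N[v]$ containing $u$ is a proper subset of $U$. This contradicts the choice of $U_0$.
\end{proofofclaim}

We maintain a family of pairwise anticomplete sets $X_0,X_1,\ldots,X_m$, called \emph{members}. Here $X_0=\{v_0\}$, and $X_1,\ldots,X_m$ are $11$-light forks contained in $U_0$. Initially $m=0$. A vertex is \emph{free} if it lies in $U_0$ and in no $N[X_i]$.

To \emph{probe} a path $P$ of free vertices, we test whether it is plain and, if it is not, apply Lemma~\ref{lem:probe}. If the lemma returns a light set containing a hole, we are done by (G2). If it returns a fork $X'$, then $N[X']\subseteq N[P]$ avoids every member. Thus $X'$ is anticomplete to every member, and $X'\subseteq N[U_0]\setminus N[v_0]=U_0$. In that case we add $X'$ to the family and start again with the enlarged family. This happens at most $|V(G)|$ times.

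\begin{CLAIM}\label{claim:pocket}
Let $X$ be a member, and let $U\subseteq U_0$ be a component of $G\setminus N[X]$ that contains no member. Then in polynomial time we can find a $160$-good function or enlarge the family.
\end{CLAIM}
\begin{proofofclaim}
Every other member lies in another component of $G\setminus N[X]$, so all vertices of $U$ are free. By Claim~\ref{claim:noclique}, there are non-adjacent $y,y'\in N(U)\subseteq N(X)$. Probe a shortest path $P$ in $G[U]$ from a neighbor of $y$ to a neighbor of $y'$. It only remains to consider the case in which $P$ is plain. The induced path $yPy'$ and a shortest path from $y$ to $y'$ through $X$ form a hole. This hole is $23$-light, and (G2) applies.
\end{proofofclaim}

Applying Claim~\ref{claim:pocket} to $X_0$ and $U_0$, we may assume that $m\ge1$.

Let $i\geq 1$ and let $y$ be an exit of $X_i$. A \emph{link} for $(X_i,y)$ is a connected set that is anticomplete to $X_i$, contains a neighbor of $y$, and contains a member.

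\begin{CLAIM}\label{claim:link}
In polynomial time we can find a $160$-good function, enlarge the family, or find a $22$-light link for $(X_i,y)$.
\end{CLAIM}
\begin{proofofclaim}
If $y\sim v_0$, then $X_0$ is a link. Otherwise $y\in U_0$. Since $y$ is an exit, it has a neighbor in some component $U$ of $G\setminus N[X_i]$. If $U$ contains no member, then it avoids $N[v_0]$. Hence $U\subseteq U_0$, and Claim~\ref{claim:pocket} applies.

Otherwise take a shortest path in $G[U]$ from a neighbor of $y$ to $\bigcup_{j\ne i}N[X_j]$. Let $q\in N[X_j]$ be its last vertex, and let $P$ be the rest of the path. The vertices of $P$ avoid the closed neighborhood of every member, and $P\cup\{y\}$ is connected, so they are free. Probe $P$ unless it is empty. If $P$ is empty or plain, then $P\cup\{q\}\cup X_j$ is a link, and it is $(10+1+11)$-light.
\end{proofofclaim}

For each $i\ge1$, fix three pairwise non-adjacent exits $y_{i1},y_{i2},y_{i3}$ of $X_i$, and apply Claim~\ref{claim:link} to each of them. Unless a good function is found earlier, we eventually obtain a family with a $22$-light link $W_{ia}$ for every pair $(X_i,y_{ia})$. Put
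\[
Z_i:=X_i\cup\bigcup_{a=1}^3\bigl(\{y_{ia}\}\cup W_{ia}\bigr)\qquad(1\le i\le m).
\]
Each $Z_i$ is $80$-light. By (G3), it remains to show that every solution $S$ meets at least $m/2$ of these sets.

Represent $G\setminus S$ by subtrees $T_v$ of a tree $T$, as in Theorem~\ref{thm:gavril}. For a connected set $W$ avoiding $S$, the union $T_W:=\bigcup_{v\in W}T_v$ is a subtree. Anticomplete sets give disjoint subtrees.

Suppose that $Z_i\cap S=\emptyset$. Then $T_{W_{ia}}$ lies in a component $K_a$ of $T\setminus T_{X_i}$. The subtree $T_{y_{ia}}$ meets both $T_{X_i}$ and $K_a$, so it contains the unique node of $K_a$ adjacent to $T_{X_i}$. The three subtrees $T_{y_{ia}}$ are pairwise disjoint. Hence $K_1,K_2,K_3$ are distinct, and each of them contains $T_X$ for some member $X$ avoiding $S$.

Now contract $T_X$ to a single node for every member $X$ avoiding $S$, and let $M$ be the set of these nodes. If $g\ge1$ of the sets $Z_i$ avoid $S$, then Lemma~\ref{lem:count} gives $2g+2\le|M|\le m+1$. Thus $g<m/2$, as required.
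\end{proof}

\section{Deletion to distance-hereditary graphs}\label{sec:dh}

In this section, $\F$ is the class of distance-hereditary graphs.

\subsection{Traces and junctions}

For vertices $v$ and $u\notin N[v]$, the \emph{trace} of $u$ at $v$ is $N(u)\cap N(v)$. The following property is well known; compare~\cite{BM86}.

\begin{OBS}\label{obs:trace}
Let $v$ be a vertex of a distance-hereditary graph $H$. If two vertices in the same component of $H\setminus N_H[v]$ have non-empty traces at $v$, then these traces are equal.
\end{OBS}
\begin{proof}
Let $u,u'$ be two such vertices in a component $U$, and suppose that $y\in N_H(v)$ is adjacent to $u$ but not to $u'$. A shortest path from $u'$ to $v$ in $H[U\cup\{y,v\}]$ is an induced path of length at least three. But $u'$ and $v$ have a common neighbor in $H$.
\end{proof}

For the rest of this subsection, assume that every induced subgraph of $G$ with at most seven vertices is distance-hereditary. By Theorem~\ref{thm:bm}, the obstructions are then holes of length at least eight. Moreover,
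\begin{equation}\label{eq:geo}
\text{every induced path of length at most four is a shortest path of $G$,}
\end{equation}
because such a path and a shorter path with the same ends would span at most seven vertices.

A vertex $u$ is \emph{deep} for $v$ if $d(u,v)=2$ and $u$ has a neighbor at distance three from $v$. We call $v$ a \emph{junction} if its deep vertices have at least three different traces at $v$.

\begin{LEM}\label{lem:dhlight}
Let $P=p_1\cdots p_t$ be an induced path such that none of $p_4,\ldots,p_{t-3}$ is a junction. Then every minimal solution contains at most one of $p_4,\ldots,p_{t-3}$. In particular, $P$ is $7$-light.
\end{LEM}
\begin{proof}
Let $4\le k\le t-3$. By~\eqref{eq:geo}, $p_{k-2}$ and $p_{k+2}$ are deep for $p_k$. Their traces $\tau_k^-$ and $\tau_k^+$ differ, because only the second contains $p_{k+1}$. Since $p_k$ is not a junction, every deep vertex for $p_k$ has trace $\tau_k^-$ or $\tau_k^+$.

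Suppose that a minimal solution $S$ contains $p_i$ and $p_j$, where $4\le i<j\le t-3$. Let $C$ be a private obstruction of $p_i$. Write its vertices in cyclic order as $c_k$, with indices taken modulo $|C|$ and with $c_i=p_i$. By~\eqref{eq:geo}, $c_{i-2}$ and $c_{i+2}$ are deep for $p_i$, and they have different traces. After reversing $C$ if necessary, their traces are $\tau_i^-$ and $\tau_i^+$ respectively.

We show that $C$ runs parallel to $P$, in the sense that
\begin{equation}\label{eq:par}
c_k\sim p_{k+1}\quad\text{and}\quad p_k\sim c_{k+1}\qquad\text{for } i-1\le k\le j.
\end{equation}
For $k=i-1$ and $k=i$, this holds because $c_i=p_i$. For $k=i+1$, it holds because $c_{i+2}$ and $p_{i+2}$ have the same trace at $p_i$.

Let $i+1\le k<j$, and assume~\eqref{eq:par} up to $k$. Then $p_k$ is adjacent to $c_{k-1}$ and $c_{k+1}$. Since $d(c_{k-1},c_{k+3})=4$, we obtain $d(p_k,c_{k+3})=3$ and $d(p_k,c_{k+2})=2$. So $c_{k+2}$ is deep for $p_k$. If its trace were $\tau_k^-$, then $c_{k+2}\sim p_{k-1}\sim c_{k-2}$, contradicting $d(c_{k-2},c_{k+2})=4$. Its trace is therefore $\tau_k^+$, which gives $c_{k+2}\sim p_{k+1}$ and $c_{k+1}\sim p_{k+2}$. This proves~\eqref{eq:par}.

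In particular, $q:=c_j$ is adjacent to $p_{j-1}$ and $p_{j+1}$. As $p_i$ is not adjacent to $p_{j+1}$, we have $q\ne p_i$, and hence $q\notin S$.

Let $C'$ be a private obstruction of $p_j$. By the trace argument used for $C$, the two neighbors of $p_j$ on $C'$ can be named $a$ and $b$ so that $a\sim p_{j-2}$ and $b\sim p_{j+2}$. We have $d(q,p_{j+2})=2$, since $d(p_{j-1},p_{j+2})=3$. The set $\{q,p_{j-1},p_j,b,p_{j+2}\}$ is connected, and $b$ is the only neighbor of $p_{j+2}$ in it. By~\eqref{eq:geo}, it contains a path of length two from $q$ to $p_{j+2}$, so $q\sim b$. By symmetry, $q\sim a$.

Thus $G\setminus S$ contains the induced path $C'\setminus p_j$, which has length at least six, together with a common neighbor $q$ of its ends. This contradicts the assumption that $S$ is a solution.
\end{proof}

\subsection{Constructing a good function}

Theorem~\ref{thm:dh} follows from Lemma~\ref{lem:lr} and the next proposition.

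\begin{PROP}\label{prop:dh}
Given a graph $G$ that is not distance-hereditary, a $38$-good function can be computed in polynomial time.
\end{PROP}
\begin{proof}
By (G1) and (G2), we may assume that every obstruction has at least eight vertices and that every vertex lies in an obstruction. If $G$ has no junction, then any obstruction is $8$-light by Lemma~\ref{lem:dhlight}, and (G2) applies. Otherwise let $\X$ be a maximal set of junctions at pairwise distance at least three. The closed neighborhoods of the vertices of $\X$ are disjoint, and every junction is within distance two of $\X$.

\begin{CLAIM}\label{claim:dhlink}
Let $v\in\X$, and let $u$ be deep for $v$ with trace $\tau$. In polynomial time we can find either a $10$-light set containing an obstruction, or a $5$-light path in $G\setminus N[v]$ from a vertex with trace $\tau$ to a vertex of $\X$.
\end{CLAIM}
\begin{proofofclaim}
All traces in this proof are taken at $v$. Fix $y\in\tau$, and let $U$ be the component of $G\setminus N[v]$ containing $u$. Let $A$ be the set of vertices of $U$ with trace $\tau$. Let $\Theta$ be the set of vertices of $U$ that belong to $\X$ or have a non-empty trace other than $\tau$. Then $A\cap\Theta=\emptyset$.

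A junction in $U$ with empty trace is within distance two of some $v'\in\X\setminus\{v\}$. As $N[v']$ avoids $N[v]$, this junction is within distance two of $\Theta$ in $G[U]$.

Suppose first that $\Theta\ne\emptyset$. Let $Q=q_1\cdots q_r$ be a shortest path in $G[U]$ from $A$ to $\Theta$. Then $q_2,\ldots,q_{r-1}$ have empty traces, and none of $q_2,\ldots,q_{r-3}$ is a junction.

If $q_r\in\X$, then $vyq_1\cdots q_r$ is an induced path. By Lemma~\ref{lem:dhlight}, a minimal solution contains at most one of $q_2,\ldots,q_{r-3}$, so $Q$ is $5$-light. If $q_r\notin\X$, choose a set $Y'$ of two vertices of $N(v)$ that meets the traces of $q_1$ and $q_r$ in different non-empty sets. By Observation~\ref{obs:trace}, the set $Q\cup Y'\cup\{v\}$ contains an obstruction. It is $10$-light by Lemma~\ref{lem:dhlight}.

Now suppose that $\Theta=\emptyset$. Then $N(U)=\tau$, each vertex of $\tau$ has exactly $A$ as its set of neighbors in $U$, and $U\setminus A$ contains no junction. We first show that $G[U\cup\{y\}]$ contains an obstruction. Let $x$ be a neighbor of $u$ at distance three from $v$, and let $C$ be an obstruction through $x$. If $C\subseteq U$, there is nothing to prove. Otherwise consider the maximal subpath of $C$ in $U$ containing $x$. Its ends are distinct vertices of $A$, and the next vertex of $C$ lies in $\tau$, so it is adjacent to both ends. Thus $C$ consists of this subpath and one vertex of $\tau$, which we may replace by $y$.

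Let $C^*$ be a shortest hole of length at least five in $G[U\cup\{y\}]$. It has length at least eight. We claim that $N[y]\cap C^*$ lies within three consecutive vertices of $C^*$. This is clear if $y\in C^*$ or if $y$ has at most one neighbor on $C^*$. Otherwise the neighbors of $y$ divide $C^*$ into arcs. If all arcs had length at most two, then two neighbors of $y$ would be at distance three or four along $C^*$, contradicting~\eqref{eq:geo}. So some arc has length at least three. Its length must be at least $|C^*|-2$, since otherwise it forms with $y$ a shorter hole of length at least five. This proves the assertion about $N[y]\cap C^*$.

The rest of $C^*$ is an induced path in $U\setminus A$. Hence $C^*$ is $10$-light by Lemma~\ref{lem:dhlight}.
\end{proofofclaim}

For each $v\in\X$, choose three deep vertices with different traces $\tau_1,\tau_2,\tau_3$, and apply Claim~\ref{claim:dhlink} to each. By (G2), we may assume that this yields $5$-light paths $Q_{v1},Q_{v2},Q_{v3}$.

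Choose $Y_v\subseteq N(v)$ with $|Y_v|\le3$ so that $\emptyset,\tau_1,\tau_2,\tau_3$ have four different intersections with $Y_v$. Such a set is found by starting from the empty set and repeatedly adding a vertex that distinguishes two sets not yet distinguished. The set
\[
Z_v:=\{v\}\cup Y_v\cup Q_{v1}\cup Q_{v2}\cup Q_{v3}
\]
is $19$-light. By (G3), it remains to show that every solution $S$ meets at least half of the sets $Z_v$.

Let $H:=G\setminus S$, and suppose that $Z_v\cap S=\emptyset$. The first vertices of the three paths $Q_{va}$ have different non-empty traces at $v$ in $H$. By Observation~\ref{obs:trace}, the paths lie in three different components of $H\setminus N_H[v]$. Each of these components contains a vertex $v'\in\X$, and hence all of $N_H[v']$.

Contract $N_H[v']$ to a single vertex for every $v'\in\X\setminus S$, and let $M$ be the set of the contracted vertices. If $g\ge1$ of the sets $Z_v$ avoid $S$, then Lemma~\ref{lem:count} gives $2g+2\le|\X|$. This completes the proof.
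\end{proof}

\section{Deletion to ptolemaic graphs}\label{sec:pto}

We now consider the problem introduced in~\cite{AKL22}. We omit their requirement that the ancestors of each vertex induce a tree, since our algorithm does not need it. Every vertex counts as one of its own descendants.

\vskip 0.2cm
\noindent
\fbox{\parbox{0.97\textwidth}{
\FVSP\ (\textsc{FVSP})\\
\textbf{Input :} An acyclic digraph $D=(V,A)$ with non-negative vertex weights $\omega$.\\
\textbf{Question :} Find a \emph{feasible} set $R\subseteq V$ of minimum weight. Here $R$ is feasible if it contains all descendants of its vertices and the underlying graph of $D\setminus R$ is a forest.
}}
\vskip 0.2cm

\begin{THM}[Ahn, Kim, and Lee {\cite[Propositions 3.17 and 3.18 of the arXiv version]{AKL22}}]\label{thm:akl}
Given a vertex-weighted graph $G$ with no induced $C_4$ or {\sf gem}, one can construct in polynomial time an instance of \textsc{FVSP} with the following properties. Its optimum is at most the minimum weight of a ptolemaic deletion set of $G$, and every feasible set can be converted in polynomial time into a ptolemaic deletion set of $G$ of the same weight.
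\end{THM}

By Theorem~\ref{thm:akl} and Lemma~\ref{lem:small} with $\HH=\{C_4,{\sf gem}\}$, Theorem~\ref{thm:pto} is a consequence of the following result.

\begin{THM}\label{thm:fvsp}
\textsc{FVSP} has a polynomial-time $5$-approximation algorithm.
\end{THM}

Write $\deg^-(x)$ and $\deg^+(x)$ for the in-degree and out-degree of $x$, and $\deg(x)$ for their sum. A feasible set is \emph{minimal} if it has no feasible proper subset.

\begin{LEM}\label{lem:fvsp}
Let $D$ be non-empty with $\deg(x)\ge2$ for all $x$. One can compute in polynomial time a non-zero function $\mu\ge0$, supported on the sinks of $D$, such that $\mu(R)\le5\mu(R^*)$ for every minimal feasible set $R$ and every feasible set $R^*$.
\end{LEM}
\begin{proof}
Suppose that a component of the underlying graph is a cycle. Every feasible set contains a sink of this component, and a minimal one contains exactly one. So we may take the indicator function of these sinks.

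Otherwise let $B:=\{x:\deg(x)\ge3\}$. The arcs are partitioned into \emph{threads}, which are paths or cycles of the underlying graph that start and end in $B$ and have their internal vertices outside $B$. Put
\[
\beta:=|A|-|V|=\sum_{x\in B}\frac{\deg(x)-2}{2}>0.
\]
For each vertex $x$, fix a sink $\pi(x)$ among its descendants, and define
\[
\mu:=\sum_{x\in V}\max\{\deg^-(x)-1,0\}\cdot\one_{\{\pi(x)\}}.
\]

Let $R^*$ be feasible. If $x\in R^*$, then $\pi(x)\in R^*$. The arcs lost by deleting $R^*$ are exactly those with their head in $R^*$, and $D\setminus R^*$ has no more arcs than vertices. Therefore
\[
\mu(R^*)\ge\sum_{x\in R^*}(\deg^-(x)-1)\ge\beta .
\]

Now let $R$ be minimal. It contains no source, since a source in $R$ could be restored as an isolated vertex. A vertex $x$ contributes $\max\{\deg^-(x)-1,0\}$ to $\mu(R)$ if $\pi(x)\in R$, and nothing otherwise. A vertex outside $B$ contributes only if it is a sink in $R$, and then it contributes one. We charge these units to $B$. Note that every undirected cycle through an internal vertex of a thread contains the whole thread.

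Consider a thread with an end in $R$. Removing from $R$ the internal vertices of the thread that are not descendants of $B\cap R$ preserves feasibility. By minimality, each internal sink in $R$ is therefore reached by a directed path along the thread from an end $x\in R$. Charge the sink to $x$. Each arc leaving $x$ accounts for at most one such charge.

Consider a thread with no end in $R$. If $R$ contains an internal sink of the thread, then removing all other internal vertices of the thread from $R$ preserves feasibility. So there is at most one such sink. Charge $1/2$ to each end of the thread.

Let $x\in B$ have degree $k\ge3$. If $x\in R$, then its own contribution and its charges add up to at most $(\deg^-(x)-1)+\deg^+(x)=k-1$. If $x\notin R$, then its charges add up to at most $k/2$. Its own contribution is zero if it is a sink, and at most $k-2$ otherwise. Both $k-1$ and $3k/2-2$ are at most $5(k-2)/2$. Summing over $B$ gives $\mu(R)\le5\beta\le5\mu(R^*)$.
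\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fvsp}]
We recurse on $|V|$, returning $\emptyset$ if $V$ is empty. Suppose that some vertex $v$ has degree at most one. If $v$ has no in-neighbor, delete it and return the set computed for $D\setminus v$. If $v$ has an in-neighbor $x$, delete $v$, add its weight to that of $x$, and add $v$ to the computed set exactly when that set contains $x$. In both cases the optimum does not increase, and the returned set is feasible and has the same weight as the computed one.

Otherwise take $\mu$ from Lemma~\ref{lem:fvsp}, and let $\lambda$ be the largest number for which $\omega':=\omega-\lambda\mu$ is non-negative. Some sink $v$ has $\omega'(v)=0$. Let $R'$ be the output for $(D\setminus v,\omega')$. As $v$ is a sink, $R'\cup\{v\}$ is feasible for $D$.

Remove single vertices from this set for as long as it stays feasible, and return the resulting set $R$. This set is minimal. Indeed, if $R_0\subsetneq R$ were feasible, then a vertex of $R\setminus R_0$ with no in-neighbor in $R\setminus R_0$ could still be removed. For an optimal set $R^*$, the set $R^*\setminus\{v\}$ is feasible for $D\setminus v$, and so
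\[
\omega(R)\le\omega'(R')+\lambda\mu(R)\le5\,\omega'(R^*)+5\lambda\mu(R^*)=5\,\omega(R^*).\qedhere
\]
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have shown that weighted vertex deletion to chordal graphs and to distance-hereditary graphs can be approximated within constant factors, and that the ratio $5$ is achievable for ptolemaic graphs.

We have not determined the optimal ratios. Adding a new path of length four between the ends of every edge gives an approximation-preserving reduction from \textsc{Vertex Cover} to all three problems. Constant ratios below $2$ are therefore ruled out under the Unique Games Conjecture~\cite{KR08} and, by a recent preprint~\cite{OAI26}, under $\mathrm{P}\ne\mathrm{NP}$ alone. The constants $160$ and $38$ come mostly from the vertices near the ends of light paths, which we count generously, and we expect that they can be reduced. Going below $5$ for ptolemaic graphs would require a better treatment of the {\sf gem}.

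Distance-hereditary graphs are the graphs of rank-width at most one. It would be interesting to know whether deletion to graphs of rank-width at most $k$ has a constant-factor approximation for every fixed $k$.

\begin{thebibliography}{99}

\bibitem{ALMSZ18}
A.~Agrawal, D.~Lokshtanov, P.~Misra, S.~Saurabh, and M.~Zehavi, \emph{Feedback vertex set inspired kernel for chordal vertex deletion}, ACM Trans. Algorithms \textbf{15} (2018), no.~1.

\bibitem{ALMSZ20}
A.~Agrawal, D.~Lokshtanov, P.~Misra, S.~Saurabh, and M.~Zehavi, \emph{Polylogarithmic approximation algorithms for weighted-$\F$-deletion problems}, ACM Trans. Algorithms \textbf{16} (2020); arXiv:1707.04908.

\bibitem{AKL22}
J.~Ahn, E.~J. Kim, and E.~Lee, \emph{Towards constant-factor approximation for chordal/distance-hereditary vertex deletion}, Algorithmica \textbf{84} (2022), 2106--2133; arXiv:2009.00809.

\bibitem{BBF99}
V.~Bafna, P.~Berman, and T.~Fujito, \emph{A 2-approximation algorithm for the undirected feedback vertex set problem}, SIAM J. Discrete Math. \textbf{12} (1999), 289--297.

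\bibitem{BM86}
H.-J. Bandelt and H.~M. Mulder, \emph{Distance-hereditary graphs}, J. Combin. Theory Ser. B \textbf{41} (1986), 182--208.

\bibitem{BE85}
R.~Bar-Yehuda and S.~Even, \emph{A local-ratio theorem for approximating the weighted vertex cover problem}, Ann. Discrete Math. \textbf{25} (1985), 27--46.

\bibitem{BG96}
A.~Becker and D.~Geiger, \emph{Optimization of Pearl's method of conditioning and greedy-like approximation algorithms for the vertex feedback set problem}, Artificial Intelligence \textbf{83} (1996), 167--188.

\bibitem{Cao16}
Y.~Cao, \emph{Linear recognition of almost interval graphs}, Proc. SODA 2016, 1096--1115.

\bibitem{FJP10}
S.~Fiorini, G.~Joret, and U.~Pietropaoli, \emph{Hitting diamonds and growing cacti}, Proc. IPCO 2010, 191--204.

\bibitem{Gav74}
F.~Gavril, \emph{The intersection graphs of subtrees in trees are exactly the chordal graphs}, J. Combin. Theory Ser. B \textbf{16} (1974), 47--56.

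\bibitem{HHJKV13}
P.~Heggernes, P.~van~'t Hof, B.~M.~P. Jansen, S.~Kratsch, and Y.~Villanger, \emph{Parameterized complexity of vertex deletion into perfect graph classes}, Theoret. Comput. Sci. \textbf{511} (2013), 172--180.

\bibitem{How81}
E.~Howorka, \emph{A characterization of Ptolemaic graphs}, J. Graph Theory \textbf{5} (1981), 323--331.

\bibitem{JP18}
B.~M.~P. Jansen and M.~Pilipczuk, \emph{Approximation and kernelization for chordal vertex deletion}, SIAM J. Discrete Math. \textbf{32} (2018); arXiv:1605.03001.

\bibitem{KR08}
S.~Khot and O.~Regev, \emph{Vertex cover might be hard to approximate to within $2-\varepsilon$}, J. Comput. System Sci. \textbf{74} (2008), 335--349.

\bibitem{KK20}
E.~J. Kim and O.~Kwon, \emph{Erd\H{o}s--P\'osa property of chordless cycles and its applications}, J. Combin. Theory Ser. B \textbf{145} (2020); arXiv:1711.00667.

\bibitem{KLT21}
E.~J. Kim, E.~Lee, and D.~M. Thilikos, \emph{A constant-factor approximation for weighted bond cover}, arXiv:2105.00857, 2021.

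\bibitem{LY93}
C.~Lund and M.~Yannakakis, \emph{The approximation of maximum subgraph problems}, Proc. ICALP 1993, 40--51.

\bibitem{OAI26}
OpenAI, \emph{The factor-two hardness threshold for vertex cover}, preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{Tsur26}
D.~Tsur, \emph{A smaller kernel for Ptolemaic Vertex Deletion}, arXiv:2611.01062, 2026.

\bibitem{Wlo24}
M.~W{\l}odarczyk, \emph{Losing treewidth in the presence of weights}, arXiv:2410.06343, 2024.

\end{thebibliography}
\end{document}
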